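\documentclass[12pt]{article}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\res}{\operatorname{res}}

\newtheorem{teh}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}

\begin{document}

\title{\sc Multi-Hamiltonian Dispersive Deformations of Cubic and
Higher Degree Curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every family of plane curves of degree $N\geq3$ in the known list of
consistent quasiclassical deformations is shown to carry a commuting
hierarchy of isospectral flows of an energy-dependent operator of order
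$N$, with a local Hamiltonian structure. All twelve cubic families are
Hamiltonian, ten are bi-Hamiltonian and four are tri-Hamiltonian. The
elliptic quartic family is bi-Hamiltonian. For elliptic curves the usual
truncation of the Lenard solutions is modified; without the modification
the flows need not commute.
\end{abstract}

\begin{center}\begin{minipage}{12cm}
\emph{Key words:} Algebraic curves. Energy-dependent Lax operators.
Compatible Poisson brackets.

\emph{PACS number:} 02.30.Ik.
\end{minipage}\end{center}

\section{Introduction}

Algebraic curves with coefficients depending on space and time give rise to
many integrable systems of hydrodynamic type, the Whitham hierarchies
\cite{Kr} being the best known. In the approach of \cite{KM,KKMM} one takes
all curves
\begin{equation}\label{curve}
F(p,k):=p^N-\sum_{n=1}^Nu_n(k)\,p^{N-n}=0,\qquad
u_n=\sum_{j=0}^{d_n}u_{n,j}k^j,
\end{equation}
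with given degrees $d=(d_1,\ldots,d_N)$, and seeks flows
$\partial_tp=\partial_xQ$ with $Q$ polynomial in $k$ and $p$. The flux $Q$
is a solution of a Lenard relation, truncated to its non-negative powers of
$k$. Kodama, Konopelchenko, Mart\'{\i}nez Alonso and Medina \cite{KKMM}
found twelve choices of $d$ that meet the consistency condition of this
procedure for $N=3$. The list was extended to all $N$ in \cite{KMM}. For
$N\geq3$ it consists of the \emph{rational families}
\begin{equation}\label{rat}
d_1=\cdots=d_{N-3}=0,\qquad
(d_{N-2},d_{N-1},d_N)\in\{0,1\}^3\setminus\{(0,0,0)\},
\end{equation}
and the six \emph{elliptic families}
\begin{equation}\label{ell}
(0,1,2),\ (1,1,2),\ (1,2,1),\ (1,2,2),\ (1,2,3),\ (0,1,1,2).
\end{equation}

These works leave three questions open. First, integrability is understood
there as the existence of infinitely many conservation laws, and
commutativity of the flows is not examined. Second, a Hamiltonian form is
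given in \cite{KKMM} for the four cubic families with $d_1=0$, while the
method used is reported to fail for the other eight. Third, \cite{KMM}
describes the flows as limits of integrable models attached to the operator
\begin{equation}\label{L}
L=D^N-\sum_{n=1}^Nu_n(k)D^{N-n},\qquad D:=\hbar\,\partial_x,
\end{equation}
but does not construct those models. Theorem~\ref{main} below answers the
three questions for all the families \eqref{rat} and \eqref{ell}.

Some of the dispersive hierarchies are known. The case $N=2$ has a complete
multi-Hamiltonian theory \cite{AF,FRS}. For $N=3$ and $u_1=0$, Antonowicz,
Fordy and Liu \cite{AFL} found four admissible operators. Two of them are
the families $(0,1,2)$ and $(1,2,3)$ in the gauge $u_1=0$, and the first of
these is a hidden Boussinesq hierarchy \cite{KMM0}. The rational families
are close to the Gelfand--Dickey, constrained KP and nonstandard
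hierarchies \cite{KO,OS,Kr2}. We claim no novelty for those hierarchies. To
our knowledge the uniform construction of the brackets is new, and so are
the Poisson pencils of the elliptic families with $d_1=1$ and of the
quartic family $(0,1,1,2)$.

We use Adler's map \cite{Ad} and the factorization of Kupershmidt and
Wilson \cite{KW}. Our formula for the brackets is modelled on the
$r$-matrix brackets with a polynomial multiplier of \cite{FRS}, and on
their Miura maps \cite{AF}. Those constructions rely on Adler's map being
affine in the potentials, which fails for $N\geq3$. We replace this
property by a splitting of the space of fluxes that is constant in the
Miura variables.

Section 2 sets up the scheme and states the theorem. Section 3 proves it,
describes flat coordinates and gives examples.

\section{A scheme of deformations of energy-dependent operators}

Let $K$ be the algebraic closure of the field generated over $\C$ by the
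$u_{n,j}$ and their derivatives, and put $\partial=\partial_x$. Local
functionals are the classes $\int a$ of elements $a\in K[[\hbar]]$ modulo
total derivatives. By Newton's theorem the branches $p_1,\ldots,p_N$ of
\eqref{curve} lie in $K((z^{-1}))$, where $k=z^l$ and $l$ is the least such
exponent. The substitution $\sigma:z\mapsto e^{2\pi i/l}z$ permutes them,
$\sigma p_i=p_{\sigma(i)}$. We put $\F=K((z^{-1}))[[\hbar]]$.

\medskip\noindent{\bf Notation.}
\emph{For $a\in\F$, $\deg a\leq\beta$ means that every term of the
$\hbar$-expansion of $a$ is $O(k^\beta)$. The coefficient of $k^0$ is
$a^{(0)}$, and that of $k^{-1}$ is $\Res a$. The coefficient of $D^{-1}$ in
a pseudodifferential operator is denoted by $\res$. An expression is called
finite if its coefficients in $z$ are polynomials in $\hbar$.}
\medskip

A finite flow is thus a system of differential equations of finite order,
in which one may set $\hbar=1$.

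Let $\widehat\cM$ be the space of operators $Q=\sum_{j<N}a_jD^j$ with
$a_j\in\F$. Let $\cM$ be its $\sigma$-invariant part, formed by series in
$k$, and $\cA\subset\cM$ the part with $a_j\in K[k][[\hbar]]$. Division by
$L$ defines the Adler map $J:\widehat\cM\to\widehat\cM$,
\begin{equation}\label{J}
\hbar\,JQ=\widetilde QL-LQ .
\end{equation}
The right side is divisible by $\hbar$ because operators commute modulo
$\hbar$. The map $J$ is a matrix differential operator, polynomial in $k$,
$\hbar$ and the potentials. The equation $L_t=JQ$ is the compatibility
condition of $L\psi=0$ and $\hbar\psi_t=Q\psi$.

For any differential operator $Q=\sum a_jD^j$ put
\[
q_i(Q):=\sum_ja_j(D+\pi_i)^j\,1 ,
\]
where $\pi_i\in\F$ is the unique solution of the Riccati equation
$q_i(L)=0$ with $\pi_i\equiv p_i \pmod\hbar$. It exists because $p_i$ is a
simple root of $F$. Repeated division gives a unique factorization
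\[
L=(D-P_N)\cdots(D-P_1),\qquad P_i\equiv p_i\pmod\hbar .
\]
Put $L_i=(D-P_i)\cdots(D-P_1)$ and $L_0=1$. Writing $L=G(D)L_i$ gives
$G(D+\pi_i)\,q_i(L_i)=0$. The operator $G(D+\pi_i)$ is invertible, since it
is so modulo $\hbar$. Hence $q_i(L_i)=0$, that is,
\begin{equation}\label{omega}
P_i=\pi_i+\hbar\,\frac{\partial\omega_i}{\omega_i},\qquad
\omega_i:=(D+\pi_i-P_{i-1})\cdots(D+\pi_i-P_1)\,1 .
\end{equation}
Starting from $Q_0=Q$, define functions $\xi_i=\xi_i(Q)$ by the divisions
\begin{equation}\label{div}
Q_{i-1}=C_i(D-P_i)+\xi_i,\qquad Q_i:=(D-P_i)C_i+\xi_i .
\end{equation}
For $Y\in\widehat\cM$, let $\delta_Y$ denote the first variation under
$L\mapsto L+\varepsilon Y$. Modulo $\hbar$ we have
\begin{equation}\label{mod}
q_i(Q)\equiv\xi_i(Q)\equiv Q(p_i),\qquad
\delta_YP_i\equiv-Y(p_i)/F_p(p_i).
\end{equation}
So $q$, $\xi$ and $Y\mapsto\delta_YP$ are bijections
$\widehat\cM\to\F^N$.

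The next lemma is essentially the Kupershmidt--Wilson theorem \cite{KW}.

\begin{lem}\label{KW}
For $Q,Y\in\widehat\cM$,
\begin{gather}
\delta_{JQ}\pi_i=\partial q_i(Q),\qquad
\delta_{JQ}P_i=\partial\xi_i(Q),\label{a}\\
\xi_i(Q)=q_i(Q)+\hbar\,\delta_{JQ}\omega_i/\omega_i,\label{b}\\
-\int\res(QL^{-1}Y)=\int\sum_i\xi_i(Q)\,\delta_YP_i.\label{c}
\end{gather}
The same holds for the operator $L|_{k=\lambda}$, $\lambda\in\C$, with
$K[[\hbar]]$ in place of $\F$.
\end{lem}

\begin{proof}
From \eqref{div},
\begin{equation}\label{step}
Q_i(D-P_i)-(D-P_i)Q_{i-1}=-\hbar\,\partial\xi_i .
\end{equation}
The variation $\delta P_i=\partial\xi_i$ therefore gives a telescoping sum
$\hbar\,\delta L=Q_NL-LQ$. As $\delta L$ has order less than $N$, it equals
$JQ$. This is the second formula in \eqref{a}. The first follows on
ordering the branches so that $p_i$ comes first, for then $P_1=\pi_i$ and
$\xi_1=q_i$.

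By \eqref{omega} and \eqref{a}, the two sides of \eqref{b} have the same
$x$-derivative. They are linear differential expressions in the arbitrary
coefficients of $Q$, so they are equal.

By \eqref{step} and induction, $L_iQL_i^{-1}-Q_i$ has negative order. Hence
$\xi_i=\res(L_{i-1}QL_i^{-1})$. Now \eqref{c} follows from
$L^{-1}Y=-\sum_iL_i^{-1}(\delta_YP_i)L_{i-1}$ and the cyclicity of
$\int\res$.

Only the simplicity of the roots was used. The roots of $F(p,\lambda)$ are
simple because the $u_{n,0}$ are independent.
\end{proof}

We pair fluxes with variations of $L$ by
\begin{equation}\label{pair}
\langle Q,Y\rangle:=-\Res\int\res(QL^{-1}Y)
=\Res\int\xi(Q)\cdot\delta_YP .
\end{equation}
By \eqref{a}, $\langle Q,JQ'\rangle=-\langle Q',JQ\rangle$. If
$Y=\sum y_jD^j$, then
\begin{equation}\label{coord}
\langle Q,Y\rangle=\Res\int\sum_jx_jy_j,\qquad
x_j=-a_{N-1-j}+(\text{terms in }a_m,\ m>N-1-j).
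\end{equation}
The triangular operator $a\mapsto x$ and its inverse are polynomial in $k$,
$\hbar$ and the potentials. So the pairing is nondegenerate on $\cM$, and
$\cA^\perp=\cA$.

Let $\cF$ be the space of vectors $f\in\C((z^{-1}))^N$ with
$\sigma f_i=f_{\sigma(i)}$. For $f\in\cF$ define $E_f\in\cM$ and $H_f$ by
\[
q(E_f)=f,\qquad H_f=\Res\int\sum_if_i\,\pi_i .
\]
By \eqref{a} and \eqref{b}, $JE_f=0$ and $\xi(E_f)=f$. By \eqref{omega},
$\delta_Y(P_i-\pi_i)$ is a total derivative. Therefore
\begin{equation}\label{lenard}
JE_f=0,\qquad \delta_YH_f=\langle E_f,Y\rangle .
\end{equation}
At $\hbar=0$ the coefficients of $E_f$ form the Lenard solution
$V^{-1}f$ of \cite{KKMM}, where $V$ is the Vandermonde matrix of the
branches. Vectors $g(k)(1,\ldots,1)$ will give zero flows, so we may
restrict to the subspace $\cF_0$ on which $\sum f_i=0$.

\begin{teh}\label{main}
Let $d$ be any of the degrees \eqref{rat}, \eqref{ell}, and put
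\[
r=\begin{cases}
2&\text{for }(1,1,2),\ (1,2,1),\ (1,2,2),\ (1,2,3),\\
0&\text{for }(0,\ldots,0,1,0,0),\ (0,\ldots,0,1,1,0),\\
1&\text{otherwise.}
\end{cases}
\]
There is a linear map $f\mapsto Q_f$ from $\cF_0$ to $\cA$ such that the
equations $\partial_fL=JQ_f$ preserve the degrees $d$ and have the
following properties.
\begin{enumerate}
\item The flows commute and conserve every $H_g$.
\item There are $r+1$ linearly independent, compatible, finite local Poisson
operators $\Pi_1,\Pi_k,\ldots,\Pi_{k^r}$ with
$\partial_{k^mf}L=\Pi_{k^m}\,\delta H_f/\delta u$ for $0\leq m\leq r$.
\item $Q_f$ is finite, provided that $f_i=f_j$ whenever $p_i$ and $p_j$ both
stay bounded as $k\to\infty$. This is a restriction only for the rational
families with $d_{N-2}=1$. In every family the finite flows span a space of
infinite dimension.
\item At $\hbar=0$ the Poisson operators are of hydrodynamic type, and the
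flows become $\partial_fp=\partial_xQ_f$. For the rational families these
are the flows of \cite{KKMM,KMM}. For the elliptic families the flux
differs from the one used there by $\alpha+\beta p+\gamma k$, with
$\alpha,\beta,\gamma$ independent of $k$, and $\gamma=0$ unless
$d=(1,2,3)$.
\end{enumerate}
\end{teh}

The flows not covered by item 3 are obtained as formal series in $\hbar$.
We do not claim that $r$ is the largest possible value. Example 2 shows
that the modification in item 4 cannot in general be omitted.

\section{Deformations of cubic and higher degree curves}

\subsection{Generic case}

We begin with the families that contain every monomial below their Newton
polygon, which we call \emph{maximal}. Denote by $\mathrm I_M$, $M=0,1,2$,
the rational family whose last $M+1$ degrees equal $1$, and put $e=N-M$.
The Newton polygon gives
\[
p_i=c_ik^{\nu_i}+\cdots,\qquad c_i\neq0,\qquad
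c_i\neq c_j\ \text{ if }\ \nu_i=\nu_j,\ i\neq j,
\]
with the exponents $0\leq\nu_1\leq\cdots\leq\nu_N$ listed below. The table
also fixes a vector $\mu$. The symbol $0^-$ stands for $-1/l$, so that
$\deg\leq0^-$ means negative degree.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|c|}\hline
$d$&$l$&$\nu$&$\mu$&$r$\\\hline
$\mathrm I_M$&$e$&$0$ ($M$ times), then $\frac1e$&
$0^-$ ($M$ times), then $\frac{M-1}e$&1\\
$(0,1,2)$&3&$(\frac23,\frac23,\frac23)$&$(\frac13,\frac13,\frac13)$&1\\
$(1,1,2)$&2&$(\frac12,\frac12,1)$&$(\frac12,\frac12,0^-)$&2\\
$(1,2,2)$&1&$(0,1,1)$&$(0,0^-,1)$&2\\
$(1,2,3)$&1&$(1,1,1)$&$(0^-,0,1)$&2\\
$(0,1,1,2)$&2&$(\frac12,\frac12,\frac12,\frac12)$&
$(0^-,0^-,\frac12,\frac12)$&1\\\hline
\end{tabular}
\end{center}

In the last row the branches are labelled so that $\sigma=(12)(34)$. In
every row $\mu$ is constant on the orbits of $\sigma$, and
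\begin{equation}\label{ineq}
d_n=\lfloor\nu_N+\cdots+\nu_{N-n+1}\rfloor,\qquad
0^-\leq\mu_i\leq\nu_i,\qquad
\mu_j-\nu_i\leq\mu_i\quad(j\leq i).
\end{equation}
Define
\[
S:=\{s\in\F^N:\ \deg s_i\leq\mu_i\ \text{for all }i\},
\]
with the additional condition $\sum_is_i^{(0)}=0$ when $d=(0,1,2)$. Let
$S^\perp$ be its annihilator for the form $\Res(s\cdot s')$. Both spaces
are cut out by linear conditions with constant coefficients. They are
therefore stable under $\partial$ and under all evolutionary derivations.

\begin{lem}\label{deg}
\begin{enumerate}
\item[(a)] $\deg\pi_i\leq\nu_i$ and $\deg P_i\leq\nu_i$. If $\nu_i>0$, then
$\pi_i$ and the operator $Y\mapsto\delta_Y\pi_i$ are finite.
\item[(b)] For $Y\in\widehat\cM$, one has $\deg\delta_YP_i\leq\nu_i$ for all
$i$ if and only if $\deg y_{N-n}\leq\nu_N+\cdots+\nu_{N-n+1}$ for all $n$.
\item[(c)] For $Q\in\widehat\cM$, $q(Q)\in S$ if and only if $\xi(Q)\in S$.
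\end{enumerate}
\end{lem}

\begin{proof}
Put $h_i=\sum_j\max(\nu_i,\nu_j)$, so that $F_p(p_i)$ has exact degree
$h_i-\nu_i$.

(a) Substitute $\pi_i=k^{\nu_i}y$ in the Riccati equation and divide by
$k^{h_i}$. The result is polynomial in $y$, its derivatives and
$\epsilon=\hbar k^{-\nu_i}$, with coefficients in $K[[z^{-1}]]$. At
$z^{-1}=\epsilon=0$ it is an algebraic equation with the simple root $c_i$.
Hence $y\in K[[z^{-1},\epsilon]]$, and the linearized equation is solved
over the same ring. This proves the statements on $\pi_i$. Modulo $\hbar$,
$\omega_i=\prod_{j<i}(p_i-p_j)$ has exact degree $(i-1)\nu_i$. Induction on
$i$ in \eqref{omega} then gives $\deg\omega_i^{\pm1}\leq\pm(i-1)\nu_i$ and
$\deg P_i\leq\nu_i$.

(b) The formula $Y=-\sum_i(D-P_N)\cdots(D-P_{i+1})(\delta_YP_i)L_{i-1}$
shows that the first condition implies the second. The second gives
$\deg Y(p_i)\leq h_i$, which by \eqref{mod} implies the first modulo
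$\hbar$. Induction on the order in $\hbar$ completes the proof.

(c) By \eqref{omega}, \eqref{a}, \eqref{b} and the estimates above,
\[
\xi_i=q_i+\hbar\Big(B_{ii}\,q_i+\sum_{j<i}B_{ij}\,\xi_j\Big),
\]
where the $B_{ij}$ are differential operators with coefficients of degree
at most $-\nu_i$. By the last inequality in \eqref{ineq}, this triangular
system preserves the bounds $\mu_i$ in both directions. For $(0,1,2)$ the
correction has degree at most $-\frac13$, so it does not change the
constant terms.
\end{proof}

We introduce the spaces
\[
\Lambda:=\{Q\in\cM:\ q(Q)\in S\},\quad
\cT:=\{Y\in\cM:\ \deg y_{N-n}\leq d_n\},\quad
\cN:=\cT^\perp .
\]
The tangent space to the family is $T=\cT\cap\cA$. From \eqref{coord},
\begin{equation}\label{perp}
T^\perp=\cA+\cN,\qquad \cN^\perp=\cT .
\end{equation}
Let $\Lambda_0$ be the space of operators in $\cM$ with coefficients of
negative degree. The truncation used in \cite{KKMM,KMM} is the projection
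onto $\cA$ along $\Lambda_0$.

\begin{lem}\label{split}
$\cM=\cA\oplus\Lambda$, and the two projections are finite. For
$\mathrm I_M$ one has $\Lambda=\Lambda_0$. For the elliptic families the
projection onto $\cA$ differs from truncation by a combination of $1$ and
$D$, and also of $k$ when $d=(1,2,3)$.
\end{lem}

\begin{proof}
At $\hbar=0$ the coefficients of $Q$ are given by Lagrange interpolation,
\begin{equation}\label{lag}
Q(p)=\sum_i\frac{q_i}{F_p(p_i)}\prod_{j\neq i}(p-p_j).
\end{equation}

Consider $\mathrm I_M$. Lemma~\ref{deg}(a) gives $\Lambda_0\subset\Lambda$,
because $(N-1)/e-1=(M-1)/e$. Let $q\in S$. In \eqref{lag} an unbounded
branch contributes coefficients of degree at most
$\frac{M-1}e+\frac{e-1}e-\frac{N-1}e<0$. A bounded branch contributes
degree at most $0^-+1-1<0$. Applied to the lowest term in $\hbar$, this
shows that $\Lambda\cap\cA=0$. Hence $\Lambda=\Lambda_0$.

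For the elliptic families put
$\cP=\{Q\in\cM:\deg q_i(Q)\leq\nu_i\}$. It contains $\Lambda$. It also
contains $\Lambda_0$, because $(N-2)\nu_i\leq1$. Thus
$\cP=(\cA\cap\cP)\oplus\Lambda_0$.

Let $Q\in\cA\cap\cP$, at $\hbar=0$. In each row of the table, \eqref{lag}
gives $\deg a_j<0$ for $j\geq2$, so these coefficients vanish. Then
$a_1=(q_N-q_1)/(p_N-p_1)$ has degree at most $0$, and $a_0=q_1-a_1p_1$ has
degree at most $\nu_1$. By induction on the order in $\hbar$, the space
$\cA\cap\cP$ has the basis $D,1$ over $K[[\hbar]]$, or $D,k,1$ when
$d=(1,2,3)$.

Taking $\sigma$-invariance into account, $\Lambda$ is cut out of $\cP$ by
the vanishing of the following coefficients:
\begin{itemize}
\item those of $k^{\nu_i}$ and $k^0$ in $q_i$, where $i=1$ for $(0,1,2)$ and
$(0,1,1,2)$, $i=3$ for $(1,1,2)$, and $i=2$ for $(1,2,2)$;
\item those of $k$ in $q_1$ and $q_2$, and that of $k^0$ in $q_1$, for
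$(1,2,3)$.
\end{itemize}
On the basis of $\cA\cap\cP$ these linear forms have determinant $c_i$ in
the first case and $c_1-c_2$ in the second. Hence
$\cP=(\cA\cap\cP)\oplus\Lambda$, and $\cM=\cA\oplus\Lambda$ follows. The
forms involve only unbounded branches, so they are finite by
Lemma~\ref{deg}(a).
\end{proof}

We write $Q=Q_++Q_-$ with $Q_+\in\cA$ and $Q_-\in\Lambda$. Define
$Y_\oplus\in\cA$ and $Y_\ominus\in\Lambda^\perp$ by
\[
\langle Q,Y_\oplus\rangle=\langle Q_-,Y\rangle\quad(Q\in\cM),
\qquad Y_\ominus=Y-Y_\oplus .
\]
By Lemma~\ref{split} and \eqref{coord}, $Y\mapsto Y_\oplus$ is a finite
differential operator. It is the projection onto $\cA$ along
$\Lambda^\perp$.

\begin{lem}\label{incl}
Let $\varphi\in\C[k]$ have degree at most $r$. Then
\[
J\Lambda\subset\cT,\qquad \varphi\,\cN\subset\Lambda,\qquad
\varphi\,\Lambda^\perp\subset\cT .
\]
Moreover, $\delta_YP\in S^\perp$ for every $Y\in\Lambda^\perp$.
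\end{lem}

\begin{proof}
The first inclusion follows from \eqref{a}, Lemma~\ref{deg} and
$\mu_i\leq\nu_i$.

If one argument of the pairing is $\sigma$-invariant, the other may be
replaced by its average over the powers of $\sigma$. The space described in
Lemma~\ref{deg}(b) is $\sigma$-stable, with invariant part $\cT$. So
\eqref{pair} gives
\[
\cN=\{Q\in\cM:\ \deg\xi_i(Q)<-1-\nu_i\}.
\]
On $\varphi\cN$ we therefore have $\deg\xi_i<r-1-\nu_i$. In each row of the
table this implies $\xi\in S$, which proves the second inclusion. The third
is its dual, by \eqref{perp}.

Finally, $\{Q\in\widehat\cM:q(Q)\in S\}$ is $\sigma$-stable, with invariant
part $\Lambda$. By averaging, it is orthogonal to $\Lambda^\perp$. By
Lemma~\ref{deg}(c), $\xi$ maps it onto $S$.
\end{proof}

\subsection{Hamiltonian structures}

By \eqref{coord}, the differential of a local functional $G$ can be written
as $\delta_ZG=\langle X_G,Z\rangle$ for $Z\in T$. Here $X_G\in\cM$ may be
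obtained from the variational derivatives of $G$ by a finite differential
operator, and it is unique modulo $\cA+\cN$. For $\varphi\in\C[k]$ of
degree at most $r$ we define
\begin{equation}\label{Pi}
\Pi_\varphi X:=J(\varphi X)_+-\varphi\,(JX)_\oplus
=-J(\varphi X)_-+\varphi\,(JX)_\ominus .
\end{equation}

\begin{prop}\label{poisson}
$\Pi_\varphi$ is a finite local Poisson operator on the space of
potentials. Since it is linear in $\varphi$, all these operators are
compatible.
\end{prop}

\begin{proof}
\emph{Step 1: the operator is well defined.}
The first expression in \eqref{Pi} lies in $\cA$. The second lies in $\cT$
by Lemma~\ref{incl}. Thus $\Pi_\varphi X\in T$.

If $X\in\cA$, the two terms of the first expression cancel. If $X\in\cN$,
then $(\varphi X)_+=0$ by Lemma~\ref{incl}. Also $JX\in\Lambda^\perp$,
because $\langle\Lambda,JX\rangle=-\langle X,J\Lambda\rangle=0$. So
$\Pi_\varphi$ vanishes on $\cA+\cN$. It therefore acts on variational
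derivatives, as a finite matrix differential operator.

\emph{Step 2: Miura variables.}
Skew-symmetry and the Jacobi identity are polynomial conditions on the
coefficients of $\varphi$. We may thus assume that $\varphi$ has $r$ simple
roots $\lambda_1,\ldots,\lambda_r$. Let $P^a$ and $\xi^a$ be the objects of
Lemma~\ref{KW} for $L|_{k=\lambda_a}$, and put
$\bP=(P^1,\ldots,P^r;P)$. On vectors of this shape consider the symmetric
form
\[
(\mathbf s,\mathbf t):=\int\Big(\sum_{a=1}^r
\frac{s^a\cdot t^a}{\varphi'(\lambda_a)}
-\Res\frac{s^\infty\cdot t^\infty}{\varphi}\Big).
\]
The operator $\partial$ is skew for this form. Call $\mathbf s$
\emph{admissible} if $s^\infty\in S$. Admissibility is preserved by
evolutionary derivations.

To a functional $G$ attach $Q=\varphi X_G$ and the admissible vector
\[
\bxi_G:=\big(\xi^1(Q_+|_{k=\lambda_1}),\ldots,
\xi^r(Q_+|_{k=\lambda_r});\ -\xi(Q_-)\big).
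\]
Write $X_G=\varphi^{-1}Q_++\varphi^{-1}Q_-$ and let $Z\in T$. Since
$\res(Q_+L^{-1}Z)$ is polynomial in $k$, the pairing
$\langle\varphi^{-1}Q_+,Z\rangle$ is a sum of residues at the $\lambda_a$.
Applying \eqref{c} at these points and at infinity, we get
\begin{equation}\label{one}
\delta_ZG=(\bxi_G,\delta_Z\bP),\qquad Z\in T.
\end{equation}

Let $\delta_G$ be the derivation along $\Pi_\varphi X_G$. At $k=\lambda_a$
the first expression in \eqref{Pi} reduces to $JQ_+$, so
$\delta_GP^a=\partial\xi^a(Q_+|_{k=\lambda_a})$. The second expression and
Lemma~\ref{incl} give $\delta_GP=-\partial\xi(Q_-)+\varphi\eta$ with
$\eta\in S^\perp$. Hence
\begin{equation}\label{two}
(\mathbf s,\delta_G\bP)=(\mathbf s,\partial\bxi_G)
\qquad\text{for every admissible }\mathbf s .
\end{equation}
In particular $\{G,H\}:=\delta_GH=(\bxi_H,\partial\bxi_G)$ is
skew-symmetric.

\emph{Step 3: the Jacobi identity.}
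For functionals $A,G,H$ put
$\tau(A,H,G)=(\delta_A\bxi_H,\partial\bxi_G)$. Expand the identity
$\delta_A\delta_GH-\delta_G\delta_AH=[\delta_A,\delta_G]H$ by means of
\eqref{one}. The second variations of $\bP$ cancel, which leaves
\[
(\delta_A\bxi_H,\delta_G\bP)=(\delta_G\bxi_H,\delta_A\bP).
\]
The vectors $\delta_A\bxi_H$ and $\delta_G\bxi_H$ are admissible, so
\eqref{two} yields $\tau(A,H,G)=\tau(G,H,A)$. On the other hand,
\[
\{A,\{G,H\}\}=\delta_A(\bxi_H,\partial\bxi_G)=\tau(A,H,G)-\tau(A,G,H).
\]
In the cyclic sum the six terms cancel in pairs by the symmetry just
proved.
\end{proof}

The hierarchy is defined by
\begin{equation}\label{flow}
Q_f:=(E_f)_+,\qquad \partial_fL=JQ_f .
\end{equation}
For $f=g(k)(1,\ldots,1)$ we have $E_f=g$, and $Q_f$ is the polynomial part
of $g$. The flow is then zero, as announced.

The following lemma shows that most flows do not vanish. It holds for every
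family in \eqref{rat} and \eqref{ell}.

\begin{lem}\label{indep}
At $\hbar=0$, let $Q$ be a polynomial in $k$ and $p$ with coefficients
algebraic in the $u_{n,j}$, and put $q_i=Q(p_i)$. Suppose that
$\deg(q_i-f_i)\leq1$ and $\partial(q_i-q_j)=0$ for all $i,j$. Then
$\deg(f_i-f_j)\leq1$ for all $i,j$.
\end{lem}

\begin{proof}
Subtract from $Q$ the polynomial $N^{-1}\sum q_i$. The series $q_i$ now
have constant coefficients. So they are the roots of a fixed monic
polynomial over $\C[k]$. For generic values of the $u_{n,j}$, their finite
branch points are zeros of the discriminant of $F$. No number is a zero of
this discriminant for all such values, because the $u_{n,0}$ are free.
Hence each $q_i$ is a polynomial in $k$.

The generic curve is irreducible, since the family contains the irreducible
curve $p^N-kp^{N-n}-1=0$ whenever $d_n\geq1$. Its monodromy is transitive,
so all the $q_i$ coincide.
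\end{proof}

\begin{proof}[Proof of Theorem~\ref{main} for the maximal families]
By \eqref{lenard} and \eqref{Pi},
\[
\Pi_\varphi E_f=J(\varphi E_f)_+=JQ_{\varphi f}.
\]
So the flows are tangent to the family and have the Hamiltonian forms of
item 2. By \eqref{a},
\begin{equation}\label{cons}
\partial_f\pi_i=\partial_x\,q_i(Q_f).
\end{equation}
Thus every $H_g$ is conserved, and the $H_f$ are in involution for $\Pi_1$.
By the Jacobi identity their flows commute.

Under the hypothesis of item 3, $f=g(k)(1,\ldots,1)+f'$ with $f'$ vanishing
on the bounded branches. Then
$\langle E_{f'},Y\rangle=\Res\int\sum f_i'\,\delta_Y\pi_i$ for all $Y$, so
$E_{f'}$ is finite by Lemma~\ref{deg}(a). Hence $Q_f$ is finite.

Since $q(Q_f)-f\in S$, Lemma~\ref{indep} shows that $\partial_f\neq0$
whenever some $f_i-f_j$ has degree greater than $1$. So the finite flows
span a space of infinite dimension. For the same reason
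$\Pi_\varphi\neq0$ when $\varphi\neq0$.

At $\hbar=0$ the projections and the operator in \eqref{coord} contain no
derivatives, while $J$ is of hydrodynamic type. Hence so is $\Pi_\varphi$.
The rest of item 4 follows from \eqref{cons} and Lemma~\ref{split}.
\end{proof}

\subsection{Constrained cases}

The remaining families are obtained by setting top coefficients equal to
zero in $\mathrm I_1$, $\mathrm I_2$ or $(1,2,2)$. Let $M$ be the number of
bounded branches and put $h=d_N$. The factorization of $L$ and
Lemma~\ref{deg}(a) show that the coefficient of $k^h$ in $L$ is
\begin{equation}\label{top}
-u_{N-M,h}\,(D-P_M^{(0)})\cdots(D-P_1^{(0)}).
\end{equation}

\medskip\noindent
\emph{The families $(0,\ldots,0,1,0)$, $(0,\ldots,0,1,0,1)$ and $(1,2,1)$.}
They are defined in $\mathrm I_1$, $\mathrm I_2$ and $(1,2,2)$,
respectively, by $u_{N-M+1,h}=0$. By \eqref{top}, each operator of the
maximal family is uniquely of the form
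\[
L=L^\circ(D+\theta),\qquad \theta=-\frac1M\sum_{i\leq M}P_i^{(0)},
\]
with $L^\circ$ in the constrained family. We use $(L^\circ,\theta)$ as
coordinates.

For any function $\theta_0(x)$, the shift $D\mapsto D+\theta_0$ is an
automorphism of the algebra of pseudodifferential operators. It preserves
$\res$, $\cA$ and the maximal family. It replaces $\pi_i$ by
$\pi_i-\theta_0$ and leaves $q_i(Q)$ unchanged. It therefore preserves
$\Lambda$, the operators $\Pi_\varphi$, the flows, and the $H_f$ with
$f\in\cF_0$.

Consequently, in the coordinates $(L^\circ,\theta)$, none of these objects
depends on $\theta$. The functionals of $L^\circ$ are closed under all the
brackets, and the whole hierarchy descends to $L^\circ$.

For the rational families $\partial_f\theta=0$, because $\mu_i=0^-$ on the
bounded branches. So the flux is again $(E_f)_+$. For $(1,2,1)$ we have
$\partial_f\theta=-\partial\,q_1((E_f)_+)^{(0)}$, and the flux is
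\[
Q_f=(E_f)_+-q_1((E_f)_+)^{(0)} .
\]
It is finite. Indeed, the top power of $k$ in the Riccati equation for
$\pi_1$ multiplies $u_{2,2}\pi_1+u_{3,2}$, so $\pi_1$ is found by iteration
in $k^{-1}$. Lemma~\ref{indep} gives the independence statements as before.

\medskip\noindent
\emph{The families $(0,\ldots,0,1,1,0)$ and $(0,\ldots,0,1,0,0)$.}
In $\mathrm I_2$ we have $\Lambda=\Lambda_0$. So the projections and
$\Pi_1$ are given by formulas polynomial in $\hbar$, the potentials and
their derivatives.

For $Y=\Pi_1X$, formula \eqref{Pi} gives $\delta_YP\in S+S^\perp$. The
first two components of such a vector have negative degree. By
\eqref{top}, the ratios
\[
u_{N-1,1}/u_{N-2,1},\qquad u_{N,1}/u_{N-2,1}
\]
are then constant along every Hamiltonian field. Thus $\Pi_1$ restricts to
a Poisson operator on the locus where the second ratio vanishes, and on the
locus where both vanish. These loci are the two families in question.

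Section 2 applies to them directly, with their own branches. Hence
\eqref{lenard} holds and $\Pi_1E_f=J(E_f)_+$. Conservation and
commutativity follow as above. The proof of Lemma~\ref{deg}(a) is unchanged
for the unbounded branches, and Lemma~\ref{indep} applies. This completes
the proof of Theorem~\ref{main}.\hfill$\square$

\medskip
The shift argument also works with the condition $u_1=0$, the shift being
linear in $k$ for $(1,2,3)$. Applied to $(0,0,1)$, $(0,1,1)$, $(0,1,2)$ and
$(1,2,3)$, it gives commuting hierarchies for the four families
$p^3=u_2p+u_3$ of \cite{AFL,KKMM}. They have two, two, two and three
compatible Poisson operators, respectively.

\subsection{Flat coordinates and examples}

Consider a maximal family. Lemma~\ref{incl} gives
$\cT=T\oplus\Lambda^\perp$. At $\hbar=0$, Lemma~\ref{deg}(b) then shows
that the coefficients of the branches modulo $S^\perp$ are local
coordinates on the family. If $\delta G=\Res\int\zeta\cdot\delta p$ with
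$\zeta\in S\cap q(\cM)$, we may take $X_G\in\Lambda$, and \eqref{Pi} gives
\[
\delta_Gp\equiv-\partial\zeta\pmod{S^\perp}.
\]
So $\Pi_1$ is constant in these coordinates. They are analogous to the flat
coordinates on Hurwitz spaces \cite{Du}. When $l=1$ the same argument
works for all $\hbar$, with $P$ in place of $p$.

\medskip\noindent
{\bf Example 1:} A dispersive flow for $d=(1,2,3)$.
Write $P_i=\sum_nP_{i,n}k^n$. The nine coordinates are the $P_{i,n}$ with
$1-i\leq n\leq1$. Of these, $P_{1,1}$, $P_{1,0}$ and $P_{2,1}$ are Casimirs
of $\Pi_1$. For the other six a Hamiltonian $H$ generates
\begin{equation}\label{darboux}
\partial_tP_{i,n}=-\partial_x\frac{\delta H}{\delta P_{i,-1-n}} .
\end{equation}
Only the differences $c_i-c_j$ occur in denominators, so we may give the
Casimirs the values $0,0,1$. Then
\[
P_1=\frac mk+\cdots,\quad P_2=k+s_0+\frac{s_1}k+\cdots,\quad
P_3=ck+y_0+\frac{y_1}k+\frac{y_2}{k^2}+\frac{y_3}{k^3}+\cdots .
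\]
Put $W=P_1+P_2$ and $B=P_1P_2-\hbar P_{1,x}=m+b_1k^{-1}+b_2k^{-2}+\cdots$.
The coefficients of $L$ are, up to sign,
\[
W+P_3,\qquad B-\hbar W_x+P_3W,\qquad \hbar B_x-P_3B .
\]
The vanishing of their negative powers of $k$ gives $m=-y_1-s_1$ and
\begin{align*}
b_1&=(c-1)y_2+(y_0-s_0)y_1-\hbar y_{1,x},\\
c\,b_2&=\hbar b_{1,x}-y_0b_1+y_1(y_1+s_1),\\
(c-1)\,y_3&=b_2+\hbar y_{2,x}-(y_0-s_0)y_2-y_1^2 .
\end{align*}
For $f=(0,0,k^2)$ the Hamiltonian is $H=\int y_3$, and
\[
Q_f=\frac{D^2-(k+s_0)D-y_1-s_1}{c(c-1)},
\]
as one checks from $q(Q_f)-f\in S$. Equations \eqref{darboux} form a
six-component system with conjugate pairs $(s_0,s_1)$, $(c,y_2)$ and
$(y_0,y_1)$. Two of its equations are
\begin{align*}
s_{0,t}&=-\Big(\frac{y_1}{c(c-1)}\Big)_x,\\
c_t&=\Big(\frac{y_0}c+\frac{y_0-s_0}{c-1}
-\hbar\,\frac{3c^2-3c+1}{c^2(c-1)^2}\,c_x\Big)_x .
\end{align*}

\medskip\noindent
{\bf Example 2:} Truncated flows that do not commute.
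Let $\hbar=0$ and let $d$ be $(1,2,1)$, $(1,2,2)$ or $(1,2,3)$. Label the
branches so that $p_i=c_ik+O(1)$, with $c_3=0$ in the first two cases.
Consider the flows $t_j$, $j=1,2$, of \cite{KKMM} with $f_i=k\delta_{ij}$.

By \eqref{lag}, the coefficient of $p^2$ in $E_f$ is
$\rho_jk^{-1}+O(k^{-2})$, where $\rho_j=\prod_{i\neq j}(c_j-c_i)^{-1}$. The
part of $E_f$ discarded by truncation equals $\rho_jc_i^2k+O(1)$ on the
branch $p_i$. Hence
\[
\partial_{t_j}c_i=-\partial_x(\rho_jc_i^2).
\]
The locus $c_3=0$ is invariant. On it, put $a=c_1$ and $y=c_2/c_1$. Then
\begin{align*}
a_{t_1}&=-\Big(\frac1{1-y}\Big)_x,& y_{t_1}&=-\frac{y\,y_x}{a(1-y)},\\
a_{t_2}&=\Big(\frac1{y(1-y)}\Big)_x,& y_{t_2}&=\frac{y_x}{a\,y(1-y)},
\end{align*}
and therefore
\[
\partial_{t_1}a_{t_2}-\partial_{t_2}a_{t_1}
=\Big(\frac{2y_x}{a\,y(1-y)^2}\Big)_x\neq0 .
\]
So in these three families the truncated flows do not all commute. They do
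conserve all the $H_f$. Consequently no Poisson operator can generate them
from these Hamiltonians, whereas $\Pi_1$ does so for the modified flows.

\end{document}
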